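\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\hypersetup{linkcolor=black, citecolor=black}
\numberwithin{equation}{section}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BL}{{\mathbb L}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\Fc}{{\mathfrak c}}
\newcommand{\Fo}{{\mathfrak o}}
\newcommand{\Fp}{{\mathfrak p}}
\newcommand{\RG}{{\mathrm G}}
\newcommand{\RI}{{\mathrm I}}
\newcommand{\RM}{{\mathrm M}}
\newcommand{\RS}{{\mathrm S}}
\newcommand{\GJ}{{\mathrm{GJ}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\std}{{\mathrm{std}}}
\newcommand{\pv}{{\mathrm{pv}}}
\renewcommand{\Re}{{\mathrm{Re}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
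\DeclareMathOperator{\diag}{diag}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\vphi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}

\begin{document}

\title[Fourier Operators on $\GL_1$: a Short Proof]
{A Short Proof of the Jiang--Luo Theorem on Fourier Operators on $\GL_1$ and Local Gamma Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\sigma$ be an irreducible admissible representation of a split reductive group over a local field $F$ of characteristic zero, and let $\rho$ be a representation of the dual group. Assuming local functoriality, D. Jiang and Z. Luo attach to $(\sigma,\rho)$ a Fourier operator on $F^\times$. They prove that it is a Hankel transform with a smooth kernel, given by a regularized integral, whose Mellin transform is the local Langlands $\gamma$-function. We give a short proof of their theorem from the local theory of Godement and Jacquet. For formal reasons the operator is convolution with a distribution, and the main point is that this distribution is a smooth function. For non-Archimedean $F$ this follows by computing the dual of one lattice. For Archimedean $F$ it follows from a differential equation in one variable. The regularized integrals then converge without further estimates.
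\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-I}

Let $G$ be a split reductive group over a number field, and let $\rho\colon G^\vee(\BC)\to\GL_n(\BC)$ be a representation of its dual group. In \cite{JL23}, D. Jiang and Z. Luo propose to study the automorphic $L$-functions $L(s,\sigma,\rho)$ by harmonic analysis on $\GL_1$ alone, in the manner of J. Tate's thesis (\cite{T50}). They attach to $(\sigma,\rho)$ a Schwartz space and a Fourier operator on the ideles, and they conjecture a Poisson summation formula that should account for the global functional equation. The local side of this proposal is the subject of \cite{JL22}. The main theorem there expresses the local Fourier operator as a Hankel transform, and the local $\gamma$-function as the Mellin transform of its kernel. Our purpose is to give a short proof of that theorem.

From now on $F$ is a local field of characteristic zero, $\psi$ is a non-trivial additive character of $F$, and $G$ is split over $F$. Write $\Pi_F(G)$ for the set of classes of irreducible smooth representations of $G(F)$, taken to be Casselman--Wallach representations if $F$ is Archimedean. We work under the same hypothesis as \cite{JL22}.

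\begin{ass}\label{ass:LF}
Local Langlands functoriality holds for $(G,\rho)$ over $F$. Thus every $\sigma\in\Pi_F(G)$ has a transfer $\pi=\pi(\sigma,\rho)\in\Pi_F(\GL_n)$, the contragredient $\wt\sigma$ transfers to $\wt\pi$, and $\pi$ is unramified if $\sigma$ is.
\end{ass}

All objects attached to $(\sigma,\rho)$ are by definition those of $\pi$:
\begin{gather*}
L(s,\sigma\times\chi,\rho)=L(s,\pi\times\chi),\qquad
\gamma(s,\sigma\times\chi,\rho,\psi)=\gamma(s,\pi\times\chi,\psi),\\
\CS_{\sigma,\rho}(F^\times)=\CS_\pi(F^\times),\qquad
\CF_{\sigma,\rho,\psi}=\CF_{\pi,\psi},\qquad
k_{\sigma,\rho,\psi}=k_{\pi,\psi}.
\end{gather*}
Here $\chi$ is a quasi-character of $F^\times$, and we put $\chi_s=\chi|\cdot|_F^s$. The $\pi$-Schwartz space $\CS_\pi(F^\times)$ and the $\pi$-Fourier operator $\CF_{\pi,\psi}$ are recalled in Section \ref{sec-FO}, together with the measures used below.

To define the $\pi$-kernel function $k_{\pi,\psi}$, call $\{\Fc_\ell\}_{\ell\geq1}\subset\CC_c^\infty(\GL_n(F))$ a {\bf delta sequence} if the supports lie in one compact set and $\int\Fc_\ell(g)w(g)\ud g\to w(\RI_n)$ for every smooth function $w$. Take such a sequence, and a matrix coefficient $\vphi_{\wt\pi}$ of $\wt\pi$ with $\vphi_{\wt\pi}(\RI_n)=1$. With $\Phi_{\GJ}(g)=\psi(\tr g)|\det g|_F^{n/2}$ and $u^\vee(g)=u(g^{-1})$, the definition in \cite{JL22} is
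\begin{equation}\label{kernel}
k_{\pi,\psi}(x):=\lim_{\ell\to\infty}k_{\pi,\psi,\ell}(x),\qquad
k_{\pi,\psi,\ell}(x):=\int_{\det g=x}(\Phi_{\GJ}*\Fc_\ell^\vee)(g)\,\vphi_{\wt\pi}(g)\ud_xg.
\end{equation}
The following is \cite[Theorem 1.3]{JL22}. We have included in Parts (4) and (5) the results on convergence and smoothness from \cite[Sections 3 and 4]{JL22}, which give the statement its meaning.

\begin{thm}[Local Theory for $(G,\rho)$, Jiang--Luo]\label{thm:main}
Under Assumption \ref{ass:LF}, the following hold for every $\sigma\in\Pi_F(G)$.
\begin{enumerate}
\item For $\phi\in\CS_{\sigma,\rho}(F^\times)$ and any quasi-character $\chi$, the integral
\[
\CZ(s,\phi,\chi):=\int_{F^\times}\phi(x)\chi(x)|x|_F^{s-\frac12}\ud^\times x
\]
is absolutely convergent in a right half-plane and extends meromorphically to $\BC$. One has
\[
\CZ(1-s,\CF_{\sigma,\rho,\psi}(\phi),\chi^{-1})=\gamma(s,\sigma\times\chi,\rho,\psi)\,\CZ(s,\phi,\chi).
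\]
\item The quotient $\CZ(s,\phi,\chi)/L(s,\sigma\times\chi,\rho)$ is entire. If $F$ is non-Archimedean, with residue field of order $q$, then
\[
\{\CZ(s,\phi,\chi)\mid\phi\in\CS_{\sigma,\rho}(F^\times)\}=L(s,\sigma\times\chi,\rho)\cdot\BC[q^s,q^{-s}].
\]
If $F$ is Archimedean, the product of $\CZ(s,\phi,\chi)$ with any polynomial is bounded on any strip $a\leq\Re(s)\leq b$, once neighborhoods of the poles of $L(s,\sigma\times\chi,\rho)$ are removed.
\item Suppose that $F$ is non-Archimedean and $\sigma$ is unramified. There is a basic function $\BL_{\sigma,\rho}\in\CS_{\sigma,\rho}(F^\times)$ with $\CZ(s,\BL_{\sigma,\rho},\chi)=L(s,\sigma\times\chi,\rho)$ for all unramified $\chi$. If $\psi$ is normalized as in \cite{JL22}, so that its conductor is the ring of integers, then $\CF_{\sigma,\rho,\psi}(\BL_{\sigma,\rho})=\BL_{\wt\sigma,\rho}$.
\item The limit in \eqref{kernel} exists, uniformly on compact subsets of $F^\times$. It is a smooth function, independent of $\{\Fc_\ell\}$ and $\vphi_{\wt\pi}$. Every $\phi_0\in\CC_c^\infty(F^\times)$ lies in $\CS_{\sigma,\rho}(F^\times)$, and
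\[
\CF_{\sigma,\rho,\psi}(\phi_0)=k_{\sigma,\rho,\psi}*\phi_0^\vee.
\]
\item Let $\chi$ be unitary. The principal value Mellin transform of the kernel, defined in \eqref{pv}, converges in a left half-plane, where
\[
\int_{F^\times}^{\pv}k_{\sigma,\rho,\psi}(x)\chi_s(x)^{-1}\ud^\times x=\gamma(\tfrac12,\sigma\times\chi_s,\rho,\psi).
\]
Define $\CF_{\sigma,\rho,\psi}(\chi_s)$ by $(\CF_{\sigma,\rho,\psi}(\chi_s),\phi_0)=(\chi_s,\CF_{\sigma,\rho,\psi}(\phi_0))$ for $\phi_0\in\CC_c^\infty(F^\times)$. After meromorphic continuation, as distributions on $F^\times$,
\[
\CF_{\sigma,\rho,\psi}(\chi_s^{-1})=\gamma(\tfrac12,\sigma\times\chi_s,\rho,\psi)\,\chi_s,
\qquad
\CF_{\sigma,\rho,\psi}(\chi_s)=k_{\sigma,\rho,\psi}*\chi_s^\vee,
\]
the convolution being a principal value. In particular, the Langlands $\gamma$-functions are gamma functions as understood in \cite{GGPS} and \cite{W66}.
\end{enumerate}
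\end{thm}

By the definitions, it suffices to treat an arbitrary $\pi\in\Pi_F(\GL_n)$. The first three parts, which \cite{JL22} takes from \cite{JL23}, transport the theory of R. Godement and H. Jacquet (\cite{GJ72}) along the determinant. We include their proofs. The difficulty lies in Part (4).

In \cite{JL22} the limit \eqref{kernel} is first shown to exist, and is compared with the operator afterwards. We go in the opposite direction. In Section \ref{sec-FO} we observe that $\CF_{\pi,\psi}$ is convolution with the distribution
\[
\kappa\colon\phi_0\longmapsto\CF_{\pi,\psi}(\phi_0)(1).
\]
Next we show that $\kappa$ is a smooth function. The non-Archimedean case, in Section \ref{sec-na}, uses the freedom to lift a function from $F^\times$ to $\GL_n(F)$ in more than one way. For a suitable lift, two consecutive smoothings of $\kappa$ visibly agree outside a single shell $|x|_F=\text{const}$, which moves off to infinity. In the Archimedean case, in Section \ref{sec-ar}, the Fourier transform exchanges $\det(\partial/\partial g_{ij})$ with multiplication by $\det g$. This gives an equation $P(x\partial_x)\kappa=x\kappa$ with $\deg P=n$, all of whose solutions on $F^\times$ are smooth. Once $\kappa$ is smooth, we have
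\[
k_{\pi,\psi,\ell}(x)=\int_{\GL_n(F)}\Fc_\ell(g)\,\vphi_{\wt\pi}(g^{-1})\,\kappa(x\det g)\ud g,
\]
which tends to $\kappa(x)$ by the definition of a delta sequence. This step and Part (5) occupy Section \ref{sec-HT}.

Let us compare this with earlier work. In the non-Archimedean case, the proof in \cite{JL22} rests on a case-by-case vanishing lemma for oscillatory integrals on $\SL_n(F)$ and on the Bernstein center. In the Archimedean case it rests on a parametrix on $\GL_n(F)$ and on decay estimates for oscillatory integrals. Both cases then use Mellin inversion and the description of the Mellin transforms of $\CS_\pi(F^\times)$ in \cite{JL23}. None of these steps is needed here.

The kernel can also be constructed from finer information about $\pi$. Over $\BR$ and $\BC$, Z. Qi (\cite{Qi20}) defines Bessel kernels by Mellin--Barnes integrals of explicit gamma factors, and derives differential equations of order $n$ for them. Jiang and Z. Li (\cite[Theorem 1.3]{JLi23}), building on \cite{JL22}, identify $k_{\pi,\psi}$ with a Bessel function. So the equation in Section \ref{sec-ar} is a form of Qi's Bessel equation; the point here is to obtain it first, for a distribution, and without the parameters of $\pi$. For non-Archimedean $F$ and generic $\pi$, A. Corbett (\cite{Co18}) describes the transform by Mellin inversion. In the same setting Z. Shen and H. Wu (\cite[Theorem 1.5]{SW26}) construct the kernel independently of \cite{JL22}, using cuspidal inducing data and a regularized convolution over the supercuspidal support. They show in particular that near infinity it is supported on valuations divisible by $n$, and these are the shells that appear in Section \ref{sec-na}. The works \cite{Qi20} and \cite{SW26} also determine the asymptotics of the kernel, which we do not consider. On the other hand, our proof uses no classification of representations, no genericity, and no formula for the $\gamma$-functions.

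The two devices we use are classical. Replacing the determinant by the trace on a congruence subgroup is the usual first step in evaluating non-abelian Gauss sums, and Proposition \ref{prp:na} is closely related to the stability of $\gamma$-functions under highly ramified twists (\cite{JS85}). The operator $\det(\partial/\partial g_{ij})$ is Cayley's. Its use to shift a zeta integral, as in Corollary \ref{cor:strip}, is the method of Bernstein and Sato; see \cite{Li19} for that method in the presence of matrix coefficients.

\section{$\pi$-Fourier Operators and $\pi$-Kernel Distributions}\label{sec-FO}

Write $\RG_n=\GL_n$, and let $\RM_n$ be the space of $n\times n$ matrices. Over a non-Archimedean field, smooth means locally constant, $\Fo$ is the ring of integers, $\Fp$ is its maximal ideal, and $q=\#(\Fo/\Fp)$. For a Schwartz--Bruhat function $f\in\CS(\RM_n(F))$, put
\[
\wh f(g)=\int_{\RM_n(F)}\psi(\tr(gh))f(h)\ud^+h,
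\]
with $\ud^+h$ self-dual. On $\RG_n(F)$ we use $\ud g=|\det g|_F^{-n}\ud^+g$. Fix a Haar measure $\ud^\times x$ on $F^\times$, and let $\ud_xg$ be the invariant measures on the fibers $\det g=x$ with $\ud g=\ud_xg\ud^\times x$. Since $\ud g$ is bi-invariant, left and right translations carry the measures $\ud_xg$ into one another.

On both groups, $(u*v^\vee)(g)=\int u(gh)v(h)\ud h$. For functions on $F^\times$ we write $(u,v)=\int uv\ud^\times x$. The same bracket denotes the value of a distribution on a test function.

\subsection{The Godement--Jacquet theory}
Let $\CS_\std=|\det|_F^{n/2}\cdot\CS(\RM_n(F))$, a space of functions on $\RG_n(F)$ that contains $\CC_c^\infty(\RG_n(F))$. For $\xi=|\det|_F^{n/2}f\in\CS_\std$, put
\begin{equation}\label{FGJ}
\CF_{\GJ}(\xi):=\Phi_{\GJ}*\xi^\vee=|\det|_F^{n/2}\,\wh f\in\CS_\std.
\end{equation}
Fix $\pi\in\Pi_F(\GL_n)$, and let $\CC(\pi)$ be the span of its smooth matrix coefficients. It is stable under translations, and $\vphi\mapsto\vphi^\vee$ maps it onto $\CC(\wt\pi)$. In the Archimedean case it is also stable under left and right derivatives, and its elements have moderate growth. For $\xi\in\CS_\std$ and $\vphi\in\CC(\pi)$, set
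\[
\CZ(s,\xi,\vphi,\chi)=\int_{\RG_n(F)}\xi(g)\vphi(g)\chi(\det g)|\det g|_F^{s-\frac12}\ud g.
\]
We quote the following classical theorem, which is also the starting point of \cite{JL22} and \cite{JL23}.

\begin{thm}[Godement--Jacquet]\label{thm:GJ}
Let $\xi\in\CS_\std$ and $\vphi\in\CC(\pi)$.
\begin{enumerate}
\item The integral $\CZ(s,\xi,\vphi,\chi)$ converges absolutely in a right half-plane that depends only on $\pi$ and $|\chi|$. It is the product of $L(s,\pi\times\chi)$ and an entire function. If $F$ is non-Archimedean, these integrals span $L(s,\pi\times\chi)\cdot\BC[q^s,q^{-s}]$ as $\xi$ and $\vphi$ vary.
\item With the non-zero meromorphic function $\gamma(s,\pi\times\chi,\psi)$, one has
\[
\CZ(1-s,\CF_{\GJ}(\xi),\vphi^\vee,\chi^{-1})=\gamma(s,\pi\times\chi,\psi)\,\CZ(s,\xi,\vphi,\chi).
\]
\item Let $F$ be non-Archimedean, and let $\pi$ and $\chi$ be unramified. Let $\vphi_\pi^\circ$ be the zonal spherical function of $\pi$, and put $\xi^\circ=\vol(\RG_n(\Fo))^{-1}|\det|_F^{n/2}\mathbf 1_{\RM_n(\Fo)}$. Then $\CZ(s,\xi^\circ,\vphi_\pi^\circ,\chi)=L(s,\pi\times\chi)$.
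\end{enumerate}
\end{thm}

This is \cite[Chapter I]{GJ72}. For its extension to all Schwartz functions and smooth vectors in the Archimedean case, see \cite{J09}, \cite{Li19}, and the account in \cite[Section 2.2]{JL23}.

\subsection{$\pi$-Schwartz functions and the functional equation}\label{ssec-SF}
The space $\CS_\pi(F^\times)$ is the span of the functions
\[
\phi_{\xi,\vphi}(x)=\int_{\det g=x}\xi(g)\vphi(g)\ud_xg,\qquad\xi\in\CS_\std,\quad\vphi\in\CC(\pi).
\]
These integrals converge and are smooth in $x$. Indeed, write $g=\diag(x,1,\dots,1)h$, where $h$ runs over the closed subset $\SL_n(F)$ of $\RM_n(F)$, and keep $x$ in a compact set. If $F$ is non-Archimedean, the integrand is locally constant and compactly supported. If $F$ is Archimedean, the integrand and its $x$-derivatives decrease rapidly in $h$: since $h^{-1}$ is a polynomial in $h$, moderate growth on $\SL_n(F)$ is polynomial growth. For the same reason, $\phi_{\xi,\vphi}(x)$ depends continuously on $\xi$ in the Schwartz topology. If $\xi$ has compact support in $\RG_n(F)$, then $\phi_{\xi,\vphi}\in\CC_c^\infty(F^\times)$.

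By Fubini's theorem,
\begin{equation}\label{fubini}
(\phi_{\xi,\vphi},u)=\int_{\RG_n(F)}\xi(g)\vphi(g)u(\det g)\ud g
\end{equation}
whenever the right side converges absolutely. In particular,
\begin{equation}\label{zetas}
\CZ(s,\phi_{\xi,\vphi},\chi)=\CZ(s,\xi,\vphi,\chi).
\end{equation}
We keep the notation $(\phi,\chi_s)$ for the meromorphic function $\CZ(s+\frac12,\phi,\chi)$, and abbreviate
\[
\gamma(\chi_s):=\gamma(\tfrac12,\pi\times\chi_s,\psi)=\gamma(s+\tfrac12,\pi\times\chi,\psi).
\]

\begin{prp}[$\pi$-Fourier Operator]\label{prp:FO}
The rule
\begin{equation}\label{FO}
\CF(\phi_{\xi,\vphi}):=\phi_{\CF_{\GJ}(\xi),\vphi^\vee}
\end{equation}
defines a linear map $\CF=\CF_{\pi,\psi}\colon\CS_\pi(F^\times)\to\CS_{\wt\pi}(F^\times)$. For all $\phi\in\CS_\pi(F^\times)$,
\begin{equation}\label{FE}
(\CF(\phi),\chi_s^{-1})=\gamma(\chi_s)\,(\phi,\chi_s).
\end{equation}
\end{prp}

\begin{proof}
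Let $\phi=\sum_i\phi_{\xi_i,\vphi_i}$ and $\phi'=\sum_i\phi_{\CF_{\GJ}(\xi_i),\vphi_i^\vee}$. By \eqref{zetas} and Theorem \ref{thm:GJ}(2), we have $(\phi',\chi_s^{-1})=\gamma(\chi_s)(\phi,\chi_s)$. It remains to see that $\phi=0$ forces $\phi'=0$. If $\phi=0$, then for large real $a$ the continuous function $\phi'\cdot|\cdot|_F^a$ is integrable on the group $F^\times$ and has zero Fourier transform. Hence it vanishes.
\end{proof}

Part (1) of Theorem \ref{thm:main} now follows from \eqref{zetas}, \eqref{FE} and Theorem \ref{thm:GJ}(1). So does Part (2), except for the bound on vertical strips, which is Corollary \ref{cor:strip} below. For Part (3), put $\BL_\pi=\phi_{\xi^\circ,\vphi_\pi^\circ}$ and apply Theorem \ref{thm:GJ}(3). If $\psi$ has conductor $\Fo$, then $\CF_{\GJ}(\xi^\circ)=\xi^\circ$. Since $(\vphi_\pi^\circ)^\vee=\vphi_{\wt\pi}^\circ$, this gives $\CF(\BL_\pi)=\BL_{\wt\pi}$.

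\subsection{$\pi$-Kernel distribution}

\begin{lem}\label{lem:kappa}
The space $\CS_\pi(F^\times)$ contains $\CC_c^\infty(F^\times)$, and $(\kappa,\phi_0):=\CF(\phi_0)(1)$ defines a distribution $\kappa$ on $F^\times$. For $\phi_0,\phi_1\in\CC_c^\infty(F^\times)$,
\begin{gather}
\CF(\phi_0)=\kappa*\phi_0^\vee,\label{conv}\\
(\CF(\phi_0),\phi_1)=(\kappa,\phi_0*\phi_1)=(\phi_0,\CF(\phi_1)).\label{sym}
\end{gather}
\end{lem}

\begin{proof}
Let $a\in F^\times$, and choose $t\in\RG_n(F)$ with $\det t=a$. Replacing $\xi(g)$ and $\vphi(g)$ by $\xi(t^{-1}g)$ and $\vphi(t^{-1}g)$ replaces $\CF_{\GJ}(\xi)(g)$ and $\vphi^\vee(g)$ by $\CF_{\GJ}(\xi)(gt)$ and $\vphi^\vee(gt)$. Hence $\CS_\pi(F^\times)$ is stable under translation, and
\begin{equation}\label{transl}
\CF(\phi(a^{-1}\,\cdot\,))(1)=\CF(\phi)(a),\qquad\phi\in\CS_\pi(F^\times).
\end{equation}

Choose $\vphi\in\CC(\pi)$ with $\vphi(\RI_n)=1$, and a non-negative $\beta\in\CC_c^\infty(\RG_n(F))$ with $\beta(\RI_n)>0$. The smooth function $w=\phi_{\beta\overline\vphi,\vphi}$ is positive on an open neighborhood $V$ of $1$. Every $\phi_0\in\CC_c^\infty(V)$ equals $\phi_{\xi,\vphi}$, where
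\[
\xi=\beta\,\overline\vphi\cdot\bigl((\phi_0/w)\circ\det\bigr)\in\CC_c^\infty(\RG_n(F)).
\]
In the Archimedean case $\xi$ depends continuously on $\phi_0$, and therefore so does $\CF(\phi_0)(a)$ for each $a$. In the non-Archimedean case no continuity is required of a distribution. The first two assertions now follow from \eqref{transl} and a partition of unity subordinate to the translates of $V$.

For test functions, \eqref{transl} reads $\CF(\phi_0)(a)=(\kappa,\phi_0(a^{-1}\,\cdot\,))$, which is \eqref{conv}. Integration against $\phi_1(a)$ gives the first equality in \eqref{sym}. The second holds because $\phi_0*\phi_1=\phi_1*\phi_0$.
\end{proof}

\section{Smoothness of the $\pi$-Kernel: non-Archimedean case}\label{sec-na}

Let $F$ be non-Archimedean, and let $\Fp^r$ be the largest fractional ideal on which $\psi$ is trivial. For $\ell\geq1$, put $U_\ell=1+\Fp^\ell$ and $K_\ell=\RI_n+\RM_n(\Fp^\ell)$. If $H$ is a compact open subgroup of $F^\times$ or of $\RG_n(F)$, put $e_H=\vol(H)^{-1}\mathbf 1_H$. For a lattice $\Lambda\subset\RM_n(F)$, let $\Lambda^\perp$ be its annihilator under $\psi(\tr(XY))$. If a subgroup $H\subset K_1$ has the form $\RI_n+\Lambda$, then $|\det|_F=1$ on $H$, and \eqref{FGJ} gives
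\begin{equation}\label{lattice}
\CF_{\GJ}(e_H)=\Phi_{\GJ}\cdot\mathbf 1_{\Lambda^\perp}.
\end{equation}
This formula is used in \cite{JL22} for $H=K_\ell$. We apply it also to a group between $K_{\ell+1}$ and $K_\ell$.

\begin{prp}[Smoothness: non-Archimedean case]\label{prp:na}
The distribution $\kappa$ is a smooth function. More precisely, if some $\vphi\in\CC(\pi)$ equals $1$ on $K_{\ell_0}$, then for all $\ell\geq\ell_0$,
\[
\kappa(x)=\CF(e_{U_\ell})(x)\qquad\text{whenever }|x|_F<q^{n(\ell+1-r)}.
\]
\end{prp}

\begin{proof}
Any $\vphi$ with $\vphi(\RI_n)=1$ satisfies the hypothesis for some $\ell_0\geq1$. Let $\ell\geq\ell_0$, and put
\[
H=\{g\in K_\ell\mid\det g\in U_{\ell+1}\}.
\]
The determinant maps $K_\ell$ onto $U_\ell$ and $H$ onto $U_{\ell+1}$, and it carries Haar probability measures to Haar probability measures. Since $\vphi=1$ on $K_\ell$, it follows that
\begin{equation}\label{lift}
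e_{U_{\ell+1}}-e_{U_\ell}=\phi_{\xi,\vphi},\qquad\text{where }\xi=e_H-e_{K_\ell}.
\end{equation}
For $X\in\RM_n(\Fp^\ell)$ we have $\det(\RI_n+X)\equiv1+\tr X\pmod{\Fp^{\ell+1}}$. Thus $H=\RI_n+\Lambda$, with
\[
\Lambda=\{X\in\RM_n(\Fp^\ell)\mid\tr X\in\Fp^{\ell+1}\},\qquad
\Lambda^\perp=\RM_n(\Fp^{r-\ell})+\Fp^{r-\ell-1}\RI_n.
\]
By \eqref{lattice}, $\CF_{\GJ}(\xi)$ is supported on $\Lambda^\perp\smallsetminus\RM_n(\Fp^{r-\ell})$. Every matrix in this set lies in $aK_1$ for a scalar $a$ of valuation $r-\ell-1$, so its determinant has absolute value $q^{n(\ell+1-r)}$. By \eqref{lift} and \eqref{FO},
\[
\CF(e_{U_{\ell+1}})(x)=\CF(e_{U_\ell})(x)\qquad\text{unless }|x|_F=q^{n(\ell+1-r)}.
\]
Hence the smooth functions $\CF(e_{U_j})$ with $j\geq\ell$ all agree on the open set $|x|_F<q^{n(\ell+1-r)}$. These sets exhaust $F^\times$, so the limit as $j\to\infty$ is a smooth function. It represents $\kappa$, because by \eqref{sym},
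\[
(\CF(e_{U_j}),\phi_0)=(\kappa,e_{U_j}*\phi_0)=(\kappa,\phi_0)
\]
for every $\phi_0\in\CC_c^\infty(F^\times)$ and all large $j$.
\end{proof}

\section{Smoothness of the $\pi$-Kernel: Archimedean case}\label{sec-ar}

\subsection{A differential equation on $\GL_1$}
Let $F$ be $\BR$ or $\BC$. Write $\partial_x$ for the usual derivative if $F=\BR$, and for the holomorphic (Wirtinger) derivative if $F=\BC$. Define $\partial_{ij}=\partial/\partial g_{ij}$ on $\RM_n(F)$ in the same way. Then $\partial_x\psi=\lambda\psi$ for a constant $\lambda\neq0$. Let $\theta=x\partial_x$, a translation-invariant operator on $F^\times$, and let $\iota$ be the quasi-character $\iota(x)=x$.

Cayley's operator $\Omega=\det(\partial_{ij})$ satisfies $\wh{\Omega f}=(-\lambda)^n\det\cdot\wh f$, by integration by parts. Put
\[
D\xi=(-\lambda)^{-n}|\det|_F^{n/2}\,\Omega\bigl(|\det|_F^{-n/2}\xi\bigr).
\]
Then $D$ preserves $\CS_\std$ and $\CC_c^\infty(\RG_n(F))$, and $\CF_{\GJ}(D\xi)=\det\cdot\,\CF_{\GJ}(\xi)$. By \eqref{FO},
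\begin{equation}\label{Dx}
\CF(\phi_{D\xi,\vphi})=\iota\cdot\CF(\phi_{\xi,\vphi}),\qquad\xi\in\CS_\std,\quad\vphi\in\CC(\pi).
\end{equation}

\begin{lem}\label{lem:P}
Fix $\vphi\in\CC(\pi)$ with $\vphi(\RI_n)=1$. There is a polynomial $P$ of degree $n$ with the following property. If $u,v\in\CC^\infty(F^\times)$ satisfy
\[
(\phi_{D\xi,\vphi},u)=(\phi_{\xi,\vphi},v)\qquad\text{for all }\xi\in\CC_c^\infty(\RG_n(F)),
\]
then $v(1)=(P(\theta)u)(1)$.
\end{lem}

\begin{proof}
Put $A=|\det|_F^{-n/2}\vphi$ and $f=|\det|_F^{-n/2}\xi$. By \eqref{fubini}, the hypothesis says that
\[
(-\lambda)^{-n}\int\Omega f\cdot A\cdot(u\circ\det)\ud^+g=\int f\cdot A\cdot(v\circ\det)\ud^+g
\]
for all $f\in\CC_c^\infty(\RG_n(F))$. Integration by parts gives $\lambda^{-n}\Omega(A\cdot(u\circ\det))=A\cdot(v\circ\det)$. Evaluate this at $\RI_n$, where $A=1$. The product and chain rules give
\[
v(1)=\lambda^{-n}\sum_{m=0}^na_m(\partial_x^mu)(1),
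\]
with constants $a_m$ that depend only on $\vphi$. No antiholomorphic derivative of $u$ occurs when $F=\BC$, because $\det$ is holomorphic. The term $m=n$ arises only when each of the $n$ derivatives in a monomial of $\Omega$ falls on $u$. Since $(\partial_{ij}\det)(\RI_n)=\delta_{ij}$, we get $a_n=\det(\delta_{ij})=1$. Finally $x^m\partial_x^m=\theta(\theta-1)\cdots(\theta-m+1)$, so we may take
\[
P(T)=\lambda^{-n}\sum_{m=0}^na_m\,T(T-1)\cdots(T-m+1).\qedhere
\]
\end{proof}

\begin{prp}[Smoothness: Archimedean case]\label{prp:ar}
The distribution $\kappa$ satisfies $P(\theta)\kappa=x\kappa$, and it is a smooth function.
\end{prp}

\begin{proof}
Let $\phi_0\in\CC_c^\infty(F^\times)$, and let $\vphi$ be as in Lemma \ref{lem:P}. For $\xi\in\CC_c^\infty(\RG_n(F))$, the identities \eqref{sym} and \eqref{Dx} give
\[
(\phi_{D\xi,\vphi},\CF(\phi_0))=(\CF(\phi_{D\xi,\vphi}),\phi_0)=(\CF(\phi_{\xi,\vphi}),\iota\phi_0)=(\phi_{\xi,\vphi},\CF(\iota\phi_0)).
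\]
By Lemma \ref{lem:P}, $\CF(\iota\phi_0)(1)=(P(\theta)\CF(\phi_0))(1)$. The left side is $(x\kappa,\phi_0)$. The right side is $(P(\theta)\kappa,\phi_0)$, by \eqref{conv} and the invariance of $\theta$. This proves the equation.

The operator $P(\theta)-x$ has principal part $\lambda^{-n}x^n\partial_x^n$. It is elliptic on $F^\times$, since $\partial_x$ is elliptic both on $\BR$ and on $\BC$. A distribution annihilated by an elliptic operator with smooth coefficients is a smooth function (\cite[Corollary 8.3.2]{H90}).
\end{proof}

\subsection{Zeta integrals on vertical strips}
The same lemma gives the remaining assertion in Part (2) of Theorem \ref{thm:main}. It plays no role in Parts (4) and (5).

\begin{cor}\label{cor:strip}
For $\phi\in\CS_\pi(F^\times)$ and any polynomial $Q$, the function $Q(s)\CZ(s,\phi,\chi)$ is bounded on any vertical strip from which neighborhoods of the poles of $L(s,\pi\times\chi)$ are removed.
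\end{cor}

\begin{proof}
Pair \eqref{Dx} with $(\iota\chi_s)^{-1}$ and apply \eqref{FE} to both sides. For all $\xi$, $\vphi$ and $\chi$, we obtain
\[
(\phi_{D\xi,\vphi},\iota\chi_s)=b_\chi(s)\,(\phi_{\xi,\vphi},\chi_s),\qquad b_\chi(s):=\gamma(\chi_s)/\gamma(\iota\chi_s).
\]
Away from the poles of $b_\chi$, Lemma \ref{lem:P} applies to $u=\iota\chi_s$ and $v=b_\chi(s)\chi_s$. It shows that $b_\chi(s)=P(s+1+(\theta\chi)(1))$, a polynomial of degree $n$. By iteration,
\[
(\phi_{D^N\xi,\vphi},\iota^N\chi_s)=b_\chi(s)b_{\iota\chi}(s)\cdots b_{\iota^{N-1}\chi}(s)\,(\phi_{\xi,\vphi},\chi_s).
\]
For large $N$, the left side is an absolutely convergent integral on the whole closed strip, so it is bounded there. Thus $(\phi_{\xi,\vphi},\chi_s)=O(|s|^{-nN})$ as $s\to\infty$ in the strip, for every large $N$. This suffices, since the poles of $\CZ(s,\phi,\chi)$ are among those of $L(s,\pi\times\chi)$.
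\end{proof}

\section{Hankel Transform and Local $\gamma$-Functions}\label{sec-HT}

Now let $F$ be any local field of characteristic zero. By Propositions \ref{prp:na} and \ref{prp:ar}, $\kappa$ is a smooth function, and \eqref{conv} becomes
\begin{equation}\label{hankel}
\CF(\phi_0)(x)=\int_{F^\times}\kappa(xy)\phi_0(y)\ud^\times y,\qquad\phi_0\in\CC_c^\infty(F^\times).
\end{equation}

\subsection{The regularized integral}
Take any $\{\Fc_\ell\}$ and $\vphi_{\wt\pi}$ as in \eqref{kernel}, and put $\vphi=\vphi_{\wt\pi}^\vee\in\CC(\pi)$. Comparing \eqref{kernel} with \eqref{FGJ} and \eqref{FO}, we see that
\begin{equation}\label{kell}
k_{\pi,\psi,\ell}=\CF(\phi_{\Fc_\ell,\vphi}).
\end{equation}

\begin{thm}[Hankel Transform]\label{thm:HT}
The functions $k_{\pi,\psi,\ell}$ converge to $\kappa$, uniformly on compact sets. Hence $k_{\pi,\psi}=\kappa$ is smooth and independent of $\{\Fc_\ell\}$ and $\vphi_{\wt\pi}$, and $\CF_{\pi,\psi}(\phi_0)=k_{\pi,\psi}*\phi_0^\vee$ for all $\phi_0\in\CC_c^\infty(F^\times)$.
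\end{thm}

\begin{proof}
By \eqref{kell}, \eqref{hankel} and \eqref{fubini},
\[
k_{\pi,\psi,\ell}(x)=\int_{\RG_n(F)}\Fc_\ell(g)w_x(g)\ud g,\qquad w_x(g):=\vphi(g)\kappa(x\det g).
\]
The function $w_x$ is smooth, so the integral tends to $w_x(\RI_n)=\kappa(x)$.

Let $x$ vary in a compact set. If $F$ is non-Archimedean, the $w_x$ have only finitely many distinct restrictions to a compact set containing the supports of the $\Fc_\ell$, so the convergence is uniform. If $F$ is Archimedean, the $w_x$ form a compact subset of the Fr\'echet space $\CC^\infty(\RG_n(F))$. By the Banach--Steinhaus theorem, a pointwise convergent sequence of continuous linear forms converges uniformly on such a set. The last assertion is \eqref{hankel}.
\end{proof}

For non-Archimedean $F$ and $\Fc_\ell=e_{K_\ell}$, the identity \eqref{kell} reads $k_{\pi,\psi,\ell}=\CF(e_{U_\ell})$ as soon as $\vphi=1$ on $K_\ell$. So Proposition \ref{prp:na} also recovers the stabilization of the limit proved in \cite[Lemma 3.4]{JL22}, with an explicit range.

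\subsection{Mellin transform and homogeneous distributions}
Let $\chi$ be unitary. For non-Archimedean $F$, put $\RS_m=\{x\in F^\times\mid|x|_F=q^{-m}\}$. As in \cite{JL22}, the principal value is
\begin{equation}\label{pv}
\int_{F^\times}^{\pv}k_{\pi,\psi}\,\chi_s^{-1}\ud^\times x:=
\begin{cases}
\displaystyle\lim_{\ell\to\infty}\sum_{m=-\ell}^{\ell}\int_{\RS_m}k_{\pi,\psi}\,\chi_s^{-1}\ud^\times x,&F\text{ non-Archimedean},\\[3ex]
\displaystyle\lim_{\ell\to\infty}\int_{F^\times}k_{\pi,\psi,\ell}\,\chi_s^{-1}\ud^\times x,&F\text{ Archimedean},
\end{cases}
\end{equation}
and $(k_{\pi,\psi}*\chi_s)(x)$ means $\int_{F^\times}^{\pv}k_{\pi,\psi}(y)\chi_s(y^{-1}x)\ud^\times y$.

By Theorem \ref{thm:GJ}(1) for $\wt\pi$, there is a real number $s_\pi$ such that the left side of \eqref{FE} converges absolutely when $\Re(s)<s_\pi$, for all $\phi$ and all unitary $\chi$. The function $\gamma(\chi_s)$ has no pole in this half-plane, since for any given $s$ there is a test function $\phi_0$ with $(\phi_0,\chi_s)\neq0$.

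\begin{thm}[Kernel and $\gamma$-Function]\label{thm:gamma}
For $\Re(s)<s_\pi$, the principal value \eqref{pv} exists and equals $\gamma(\chi_s)$. After meromorphic continuation,
\[
\CF_{\pi,\psi}(\chi_s^{-1})=\gamma(\chi_s)\,\chi_s\qquad\text{and}\qquad\CF_{\pi,\psi}(\chi_s)=k_{\pi,\psi}*\chi_s^\vee
\]
as distributions on $F^\times$.
\end{thm}

\begin{proof}
Let $\Re(s)<s_\pi$. If $F$ is Archimedean, then \eqref{kell}, \eqref{FE} and \eqref{fubini} give
\[
(k_{\pi,\psi,\ell},\chi_s^{-1})=\gamma(\chi_s)\int_{\RG_n(F)}\Fc_\ell(g)\vphi(g)\chi_s(\det g)\ud g\longrightarrow\gamma(\chi_s).
\]
If $F$ is non-Archimedean, choose $U=U_j$ on which $\chi$ is trivial. By \eqref{hankel}, $\CF(e_U)(x)$ is the average of $k_{\pi,\psi}$ over $xU$. Both $\RS_m$ and $\chi_s$ are invariant under $U$, so
\[
\int_{\RS_m}k_{\pi,\psi}\,\chi_s^{-1}\ud^\times x=\int_{\RS_m}\CF(e_U)\,\chi_s^{-1}\ud^\times x.
\]
The sum over $m$ therefore converges absolutely, to $(\CF(e_U),\chi_s^{-1})=\gamma(\chi_s)(e_U,\chi_s)=\gamma(\chi_s)$.

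In both cases it follows that $k_{\pi,\psi}*\chi_s=\gamma(\chi_s)\chi_s$. On the other hand, \eqref{FE} for test functions says exactly that $\CF(\chi_s^{-1})=\gamma(\chi_s)\chi_s$. The common value is meromorphic in $s$. Replacing $\chi_s$ by $\chi_s^{-1}=\chi_s^\vee$ gives the last identity.
\end{proof}

Theorems \ref{thm:HT} and \ref{thm:gamma} are Parts (4) and (5) of Theorem \ref{thm:main} for $\pi=\pi(\sigma,\rho)$. Parts (1), (2) and (3) were proved in Section \ref{ssec-SF} and Corollary \ref{cor:strip}, so the theorem is established.

\end{document}
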